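\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{Assumption}{Assumption}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\G{{\mathcal G}}
\def\W{{\mathcal W}}
\def\F{{\mathcal F}}
\def\1{{\mathbf 1}}
\def\eps{\varepsilon}
\def\lra{\leftrightarrow}

\title[Potts models and full Martin boundary]{Potts models and full Martin boundary:\\ every planar Gibbs state is a thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the ferromagnetic $q$-state Potts model and ask which of its Gibbs states are limits of finite-volume measures with deterministic boundary conditions, along arbitrary exhaustions of the lattice. These limits form the Martin boundary of the model. On $\Z^2$, we prove that every Gibbs state is such a limit, for all $q$ and all temperatures. This includes the first-order transition point, at which $q+1$ phases coexist. In higher dimensions, the same holds for translation-invariant states, at all temperatures if $q=2$ and at all but countably many if $q\geq3$. The weights of the phases in a limit are acted on by a closed semigroup of log-likelihood vectors, and we show that this semigroup is neither a lattice nor confined to a half-space. At the transition point, the argument rests on the fact that the jump of the magnetization is smaller than its mean-field value.
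\end{abstract}

\maketitle

\section{Introduction}

\subsection{Martin boundary and thermodynamic limits}
We start by explaining how a Martin boundary is attached to a spin system, and what is known about it.

\subsubsection*{Gibbs states and boundary theory}
Infinite-volume states of a lattice model can be defined in two ways. One may solve the Dobrushin--Lanford--Ruelle equations, which gives the simplex $\G$ of Gibbs states. One may also freeze a configuration outside a finite set and let the set grow, which gives the set $\W$ of thermodynamic limits with deterministic boundary conditions. It is classical \cite[Chap.~7]{Ge} that
\begin{equation*}
   \operatorname{ex}\G\subset\W\subset\G .
\end{equation*}
As explained by F\"ollmer \cite{Fo}, this is an instance of boundary theory. Gibbs states play the role of normalized positive harmonic functions, and finite-volume measures that of Martin kernels. Thus $\W$ is the full Martin boundary and $\operatorname{ex}\G$ is the minimal one.

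\subsubsection*{Non-minimal limits}
For the planar Ising model, $\G$ is a segment by the theorem of Aizenman \cite{Ai} and Higuchi \cite{Hi}. The interface profile computed by Abraham and Reed \cite{AbRe} runs through this segment, so that $\W=\G$. On the other hand, Coquille \cite{Co} showed that $\W\neq\G$ for the Ising model on $\Z^3$ at low temperature: the even mixture of two opposite Dobrushin states is not a limit. Her paper goes on to discuss the structure of $\W$ for Ising and Potts models, and leaves its description open.

That counterexample is not translation invariant. The basic remaining question is therefore the following: \emph{is every translation-invariant Gibbs state of the Potts model a thermodynamic limit?} In the plane, this amounts to asking whether $\W=\G$.

No general principle can give the answer. For two independent copies of the Ising model on the same lattice, all finite-volume measures are products. At low temperature, the invariant state $\frac12(\mu^+\otimes\mu^++\mu^-\otimes\mu^-)$ is therefore not a limit.

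\subsubsection*{Contribution}
We prove that $\W=\G$ for the planar Potts model, whatever the number $q$ of colors and the temperature. In dimension $d\geq3$, we answer the question positively at every temperature where the pressure is differentiable, and at all temperatures for the Ising model. See Theorem~\ref{thm:main}. Two features distinguish this from the planar Ising case:
\begin{itemize}
   \item An interface passing near the origin mixes two phases, and a triple junction mixes three. We need to mix all phases at once, and to adjust up to $q$ real weights with discrete boundary data.
   \item At a first-order transition, the disordered phase is expected to fill any gap between two different ordered phases \cite{BoJa}. Boundary conditions treating all colors alike should then select disorder. Nevertheless, the uniform mixture of the $q$ ordered phases turns out to be a limit.
\end{itemize}

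\subsection{Phases of the Potts model}

\subsubsection*{The planar case}
The minimal boundary is completely known in dimension two. The critical point is $\beta_c=\log(1+\sqrt q)$ \cite{BeDC}. The transition is continuous for $q\leq4$ \cite{DST} and discontinuous for $q\geq5$ \cite{DGHMT}. Coquille, Duminil-Copin, Ioffe and Velenik \cite{CDIV} proved that for $\beta>\beta_c$, every Gibbs state is a mixture of the $q$ ordered phases. Glazman and Manolescu \cite{GlMa} treated $\beta=\beta_c$ and $q\geq5$, where the disordered phase has to be added.

\subsubsection*{Higher dimensions}
For $d\geq 3$, only the invariant states are understood. They are mixtures of the ordered phases whenever the pressure is differentiable in $\beta$, by a theorem of Pfister \cite{Pf}. For the Ising model this holds at every $\beta$, see Bodineau \cite{Bo} and Raoufi \cite{Ra}. All these results bound $\W$ from above. We use them as input in order to bound it from below.

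\subsection{Methods}

\subsubsection*{An idea from reflected random walks...}
Our starting point is the work of Ignatiouk-Robert, Kurkova and Raschel \cite{IKR} on random walks in a quadrant. Their Green function is asymptotically a sum of two terms, one for each minimal harmonic function. The logarithm of the ratio of these terms moves along an additive subgroup of $\R$. The full Martin boundary is a whole segment or a countable set, according as this subgroup is dense or discrete.

We find the same structure in spin systems. Prescribing a few spins far from the origin multiplies the weight of each phase by the probability of the prescribed pattern in that phase. The logarithms of these probabilities generate a closed semigroup $H$, which acts on the non-minimal limits. As in \cite{IKR}, one has to decide whether $H$ is discrete. There are two further difficulties here: $H$ might lie in a half-space, and one needs a first limit which charges every phase.

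\subsubsection*{...combined with random-cluster estimates}
Both difficulties are serious at the transition point. We overcome them with sparse arrays of prescribed spins, which act as weak external fields. The competition between such a field and a surface cost is familiar from the work of Schonmann and Shlosman \cite{ScSh}. The comparison of surface costs in Section~\ref{sec:order} is suggested by the wetting picture of Borgs and Janke \cite{BoJa}.

\subsubsection*{Related questions}
The volumes that we construct are connected, but they have holes. We do not prove that cubes would suffice. We also leave open the first-order transition points in dimension $d\geq3$.

\section{The model}

\subsection{The main model}
Fix integers $d,q\geq2$ and $\beta>0$. Distances and diameters refer to the supremum norm, and $B_n=[-n,n]^d\cap\Z^d$. For a finite set $\Lambda\subset\Z^d$ and $\omega\in\{1,\ldots,q\}^{\Z^d}$, let $\mu_\Lambda^\omega$ be the probability measure on configurations $\sigma$ equal to $\omega$ outside $\Lambda$, given by
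\begin{equation*}
   \mu_\Lambda^\omega(\sigma)\propto\exp\Bigl(\beta\sum_{\{x,y\}\cap\Lambda\neq\emptyset}\1_{\{\sigma_x=\sigma_y\}}\Bigr),
\end{equation*}
the sum being over nearest-neighbor edges. The set $\G$ consists of the probability measures whose conditional law given the spins outside any finite $\Lambda$ is $\mu_\Lambda^\sigma$.

A \emph{pattern} is an assignment of colors to a finite set of sites, called its support. We identify a pattern $a$ with the corresponding cylinder event, and write $a+x$ for its translate by $x$. Measures converge if the probabilities of all patterns do. Put
\begin{equation*}
   \W_n=\overline{\bigl\{\mu_\Lambda^\omega:\ \Lambda\supset B_n\text{ finite},\ \omega\text{ arbitrary}\bigr\}}
   \qquad\text{and}\qquad
   \W=\bigcap_{n\geq1}\W_n .
\end{equation*}
The set $\W$ is a non-empty compact subset of $\G$.

A measure $\mu$ belongs to $\W$ if and only if $\mu=\lim_k\mu_{\Lambda_k}^\omega$ for one configuration $\omega$ and some finite connected sets $\Lambda_k$ increasing to $\Z^d$. Indeed, given $\mu\in\W$, choose approximations $\mu_{\Lambda_k}^{\omega_k}$ such that $\Lambda_{k+1}$ contains a box containing $\Lambda_k$ and its neighbors. Keep only the component of the origin in $\Lambda_k$. The outer boundaries of these sets are disjoint, so the $\omega_k$ can be merged into a single $\omega$. The converse is clear.

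For a color $i$, write $\mu^i_\Lambda$ when $\omega\equiv i$. These measures converge to a state $\mu^i$ whenever $\Lambda$ eventually contains every box. Let $\mu^0$ be the limit with free boundary conditions.

\subsection{Auxiliary models}

\subsubsection*{The random-cluster model}
We refer to \cite{Gr,GHM} for the following facts. Given $\sigma$ with law $\nu$, declare each edge with equal end spins open with probability $1-e^{-\beta}$, independently, and close all other edges. Call $\P^\nu$ the joint law of spins and edges, and write $\P^i=\P^{\mu^i}$, with expectation $\E^i$.

Under $\P^i$ with $i\geq1$, the edges follow the wired random-cluster measure $\phi^1$. The infinite cluster, if there is one, has color $i$, and the finite clusters have independent uniform colors. Under $\P^0$, the edges follow the free measure $\phi^0$, and all clusters have independent uniform colors. Both $\phi^0$ and $\phi^1$ are mixing, are invariant under the symmetries of the lattice, and satisfy the FKG inequality. Moreover:
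\begin{itemize}
   \item the free measure $\phi^0_E$ on a finite edge set $E$ increases to $\phi^0$, and $\phi^0$ conditioned on the edges outside $E$ dominates $\phi^0_E$;
   \item given finitely many finite clusters, the law of the remaining edges under $\phi^0$ is dominated by $\phi^0$.
\end{itemize}
Set $\theta=\phi^1(0\lra\infty)<1$, $\theta_+=1+(q-1)\theta$ and $\theta_-=1-\theta$. For colors $i\neq c$, we have
\begin{equation}
\label{eq:one-point}
   \mu^c(\sigma_0=c)=\frac{\theta_+}{q},\qquad \mu^i(\sigma_0=c)=\frac{\theta_-}{q},\qquad \mu^0(\sigma_0=c)=\frac1q .
\end{equation}
If $\theta=0$, the Gibbs state is unique. Otherwise, we work under one of two assumptions, each with its own set $I$ of phases.

\begin{Assumption}
\label{as1}
We have $\theta>0$, and every translation-invariant Gibbs state is a convex combination of $\mu^1,\ldots,\mu^q$. We put $I=\{1,\ldots,q\}$.
\end{Assumption}

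\begin{Assumption}
\label{as2}
We have $d=2$, $q\geq5$ and $\beta=\beta_c$. We put $I=\{0,1,\ldots,q\}$.
\end{Assumption}

For a probability vector $b$ on $I$, write $\mu^b=\sum_{i\in I}b_i\mu^i$. Under Assumption~\ref{as2}, we use three known results:
\begin{itemize}
   \item the dual of a configuration with law $\phi^1$ has law $\phi^0$ \cite[Chap.~6]{Gr};
   \item $\theta>0$, whereas $\phi^0(0\lra\Z^2\setminus B_n)$ decays exponentially in $n$ \cite{DGHMT};
   \item $\G$ is the simplex of all the $\mu^b$, and has $q+1$ extreme points \cite{GlMa}.
\end{itemize}
Under either assumption, the $\mu^i$, $i\in I$, are distinct, translation invariant and extremal. Hence, by \cite[Chap.~7]{Ge}, for all patterns $a,a'$,
\begin{equation}
\label{eq:mixing}
   \lim_{x\to\infty}\mu^i\bigl(a\cap(a'+x)\bigr)=\mu^i(a)\mu^i(a'),
   \qquad
   \lim_{n\to\infty}\mu_{B_n}^\sigma=\mu^i\quad\text{for $\mu^i$-a.e.\ }\sigma .
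\end{equation}

\subsubsection*{The height function}
Under Assumption~\ref{as2}, define $\lambda>0$ by $2\cosh\lambda=\sqrt q$. Sample a configuration from $\phi^1$ and consider the loops which separate primal from dual clusters. Give the loops independent signs, equal to $\pm1$ with probabilities $e^{\pm\lambda}/\sqrt q$. For a primal or dual vertex $x$, let $\psi(x)$ be the sum of the signs of the finitely many loops surrounding $x$. This is the coupling of Baxter, Kelland and Wu \cite{BKW} with the six-vertex model.

Glazman and Peled \cite{GlPe} identify the law of $\psi$ as the Gibbs state of the six-vertex height function with flat boundary values $0$ and $1$. They prove that this state is unchanged when $\psi$ is replaced by $1-\psi$ and the primal and dual lattices are exchanged. We only need the one-point marginal of this symmetry.

\begin{prop}[\cite{GlPe}]
\label{prop:GP}
Under Assumption~\ref{as2}, if $0^*$ is a dual vertex, then $\psi(0^*)$ has the same law as $1-\psi(0)$.
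\end{prop}

\section{Results}

\subsection{Statements}
Let $V$ be the quotient of $\R^I$ by the constant vectors. Permutations of the colors act on $V$, leaving the index $0$ fixed. To a pattern $a$, attach the vector
\begin{equation*}
   h(a)=\bigl(\log\mu^i(a)\bigr)_{i\in I}\in V,
\end{equation*}
and let $H$ be the closure of the set of all $h(a)$. For $h\in V$, let $h\cdot b$ be the probability vector proportional to $(b_ie^{h_i})_{i\in I}$.

\begin{thm}[Action on the limits]
\label{thm:action}
Under Assumption~\ref{as1} or \ref{as2}, the set $H$ is stable under addition and under permutations of the colors. If $\mu^b\in\W$ and $h\in H$, then $\mu^{h\cdot b}\in\W$.
\end{thm}

The semigroup $H$ corresponds to the closure of the group $\Z+t_0\Z$ in \cite{IKR}. In that paper both the discrete and the dense case occur. The next result says that this is not so for the Potts model.

\begin{thm}[Density of the likelihood vectors]
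\label{thm:dense}
Under Assumption~\ref{as1} or \ref{as2}, we have $H=V$.
\end{thm}

The action of $H$ does not change the support of $b$, so one more ingredient is required.

\begin{thm}[A limit containing all phases]
\label{thm:seed}
Under Assumption~\ref{as1} or \ref{as2}, there exists $b$ such that $\mu^b\in\W$ and $b_i>0$ for all $i\in I$.
\end{thm}

Our main result follows from these three theorems.

\begin{thm}[Martin boundary]
\label{thm:main}
\leavevmode
\begin{enumerate}
   \item If $d=2$, then $\W=\G$ for every $q\geq2$ and every $\beta>0$.
   \item Let $d\geq3$. Suppose that $q=2$, or that the pressure is differentiable at $\beta$, which excludes at most countably many values. Then $\W$ contains every translation-invariant Gibbs state.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
If $\theta=0$, then $\G$ is a single point and $\W=\G$. Let $\theta>0$.

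If $d=2$, then by \cite{BeDC,DST} either $\beta>\beta_c$, or $\beta=\beta_c$ and $q\geq5$. In the first case Assumption~\ref{as1} holds, in the second Assumption~\ref{as2} holds, and in both $\G$ is the set of all $\mu^b$ \cite{CDIV,GlMa}. In the setting of the second assertion, Assumption~\ref{as1} holds by \cite{Bo,Ra,Pf}.

It remains to see that every $\mu^b$ lies in $\W$. The group $V$ acts transitively on the probability vectors with positive entries. By Theorems~\ref{thm:action}, \ref{thm:dense} and \ref{thm:seed}, all the corresponding mixtures belong to $\W$. So do the others, since $\W$ is closed.
\end{proof}

\subsection{Structure of the paper and main ideas of the proofs}
Theorem~\ref{thm:action} is proved in Section~\ref{sec:action}. Sections~\ref{sec:estimates} and \ref{sec:order} only concern the transition point. Their goal is a pattern $a$ such that
\begin{equation}
\label{eq:order}
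   \prod_{i=1}^q\mu^i(a)>\mu^0(a)^q .
\end{equation}
A single spin satisfies the opposite inequality, but we show that it does favor \emph{two} ordered phases over the disordered one. We then pass from $k$ to $k+1$ phases by filling a long thin strip with copies of a pattern. In suitable units, the strip costs nothing to the $k$ favored phases, about $1$ to the disordered phase, and at most $2$ to any other. Since $k+1>2$, order wins on average.

Theorem~\ref{thm:dense} is proved in Section~\ref{sec:dense}. We first show that $H$ is a group, and then that the correlation between two distant spins provides arbitrarily small elements of it.

Theorem~\ref{thm:seed} is proved in Section~\ref{sec:seed}. Under Assumption~\ref{as1} we use a tube with a screw symmetry. Under Assumption~\ref{as2} we add the phases one at a time, by increasing a weak field until a droplet is about to appear.

\section{Proof of Theorem~\ref{thm:action}}
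\label{sec:action}

\begin{lem}
\label{lem:pin}
If $\nu\in\W$ and the support of the pattern $a$ does not meet $B_n$, then $\nu(\,\cdot\mid a)\in\W_n$.
\end{lem}

\begin{proof}
Write $\nu$ as a limit of measures $\mu_\Lambda^\omega$ with $\Lambda$ containing $B_n$ and the support $S$ of $a$. We have $\mu_\Lambda^\omega(\,\cdot\mid a)=\mu_{\Lambda\setminus S}^{\omega'}$, where $\omega'$ equals $a$ on $S$ and $\omega$ elsewhere. As $\nu(a)>0$, these measures converge to $\nu(\,\cdot\mid a)$.
\end{proof}

By \eqref{eq:mixing}, $h(a\cap(a'+x))$ tends to $h(a)+h(a')$ as $x\to\infty$. Thus $H$ is stable under addition. Its invariance under permutations follows by recoloring the patterns.

Next, \eqref{eq:mixing} shows that $\mu^b(\,\cdot\mid a+x)$ converges to $\mu^{h(a)\cdot b}$ as $x\to\infty$. If $\mu^b\in\W$, this limit lies in every $\W_n$ by Lemma~\ref{lem:pin}. Since $\W$ is closed, the conclusion extends from $h(a)$ to all $h\in H$. \qed

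\section{Uniform estimates at the transition point}
\label{sec:estimates}

Assumption~\ref{as2} is in force in this section and the next.

\subsection{Large clusters}
Let $e_1=(1,0)$. By the FKG inequality, $\phi^0(0\lra ne_1)$ is supermultiplicative in $n$. Hence
\begin{equation}
\label{eq:kappa}
   \kappa=-\lim_{n\to\infty}\frac1n\log\phi^0(0\lra ne_1)
\end{equation}
exists and is finite, and $\phi^0(0\lra ne_1)\leq e^{-\kappa n}$ for all $n$. By \cite{DGHMT}, $\kappa>0$. If $x$ has first coordinate $n$, a reflection and the FKG inequality give $\phi^0(0\lra x)^2\leq\phi^0(0\lra2ne_1)$. Therefore
\begin{equation}
\label{eq:two-point}
   \phi^0(y\lra z)\leq e^{-\kappa\Vert y-z\Vert},\qquad y,z\in\Z^2 .
\end{equation}

Let $X\subset\R^2$ be finite and let $R\geq1$ be an integer. A cluster $C$ with diameter $r(C)$ is called \emph{large} if $r(C)\geq R$ and $C$ is within distance $2r(C)$ of $X$. Put
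\begin{equation*}
   \eps_R=\sum_{r\geq R}8r(6r+1)^2e^{-\kappa r/10},
\end{equation*}
which tends to $0$ as $R\to\infty$.

\begin{lem}
\label{lem:clusters}
Under $\phi^0$, the probability that there is a large cluster is at most $\eps_R\vert X\vert$, and
\begin{equation*}
   \phi^0\Bigl[\exp\Bigl(0.9\,\kappa\sum_{C\textnormal{ large}}r(C)\Bigr)\Bigr]\leq e^{\eps_R\vert X\vert}.
\end{equation*}
The same holds for the dual clusters under $\phi^1$.
\end{lem}

\begin{proof}
Call a pair of vertices $(y,z)$ admissible if $r=\Vert y-z\Vert\geq R$ and $y$ is within distance $3r$ of $X$. For a given $r$ there are at most $8r(6r+1)^2\vert X\vert$ such pairs. Every large cluster contains an admissible pair realizing its diameter. The first claim thus follows from \eqref{eq:two-point}.

Consider the event that given pairs $(y_1,z_1),\ldots,(y_k,z_k)$ are each connected, in $k$ distinct clusters. Its probability is at most $\prod_j\phi^0(y_j\lra z_j)$. Indeed, once the clusters of $y_1,\ldots,y_{k-1}$ are revealed, the remaining edges are dominated by $\phi^0$, and one concludes by induction. Summing over all finite sets of admissible pairs, we bound the expectation by
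\begin{equation*}
   \prod_{(y,z)\text{ admissible}}\bigl(1+e^{-\kappa\Vert y-z\Vert/10}\bigr)\leq e^{\eps_R\vert X\vert}.
\end{equation*}
The last assertion follows by duality.
\end{proof}

\subsection{Local phases}
For $x\in\Z^2$, define a \emph{label} $s_x\in I$ as follows. If the annulus $x+(B_{2R}\setminus B_R)$ contains an open circuit surrounding $x$, then $s_x$ is the color of the outermost one. Otherwise $s_x=0$. Note that $\P^\nu(s_x=i)$ is the expectation under $\nu$ of a function of finitely many spins.

\begin{lem}
\label{lem:labels}
Let $i\in I$. Under $\P^i$, if $s_x\neq i$, there is a cluster $C$ with $r(C)\geq R$ within distance $2r(C)$ of $x$. This cluster is primal if $i=0$, and dual if $i\geq1$. In particular, $\P^i(s_x\neq i)\leq\eps_R$.
\end{lem}

\begin{proof}
If $i=0$, take the cluster of the circuit defining $s_x$. If $i\geq1$ and $s_x=0$, a dual path crosses the annulus, and we take its cluster. If $i\geq1$ and $s_x$ is another color, the circuit lies in a finite cluster. It is then surrounded by a dual circuit, and we take the cluster of the latter. The final bound is Lemma~\ref{lem:clusters} with $X=\{x\}$.
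\end{proof}

\subsection{Sparse arrays of patterns}
\label{sec:arrays}
Let $a$ be a pattern supported in $B_n$, where $n\geq2R$, and put $\ell=2n+2$. For a finite set $X\subset\ell\Z^2$, consider the pattern
\begin{equation*}
   a_X=\bigcap_{x\in X}(a+x).
\end{equation*}
Let $\F$ be generated by the spins outside the boxes $x+B_n$, $x\in X$. No edge joins two of these boxes. So, under any Gibbs state and given $\F$, the spins and edges of different boxes are independent. The quantities
\begin{equation*}
   \pi_x=\P(a+x\mid\F)\qquad\text{and}\qquad p_x(i)=\P(s_x=i\mid\F)
\end{equation*}
are functions of the spins adjacent to $x+B_n$, and these functions do not depend on the state. In particular,
\begin{equation}
\label{eq:factor}
   \mu^i(a_X)=\E^i\prod_{x\in X}\pi_x .
\end{equation}
We also have $c_a\leq\pi_x\leq1$, where $c_a>0$ depends on $a$ but not on $R$ or $n$.

\begin{lem}
\label{lem:array}
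Fix $\eps>0$ and a pattern $a$, and write $v_i=\mu^i(a)$. For all $R$ large enough, and then all $n$ large enough, the following holds for every $X$.
\begin{enumerate}
   \item\label{it:upper} We have $\pi_x\leq e^\eps\sum_{i\in I}v_i\,p_x(i)$ for all $x\in X$.
   \item\label{it:lower} We have $\mu^i(a_X)\geq(v_ie^{-\eps})^{\vert X\vert}$ for all $i\in I$.
   \item\label{it:finite} There is $n'$, independent of $X$, such that $\mu^1_\Omega(a_X)\geq(v_1e^{-\eps})^{\vert X\vert}$ for every finite $\Omega\supset X+B_{n'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $R$ with $e^\eps(1-\eps_R)>1$. Suppose that \eqref{it:upper} fails for arbitrarily large $n$ and some boundary spins. A limit point of the corresponding measures $\mu_{B_n}^\omega$ is a Gibbs state, hence some $\mu^b$ by \cite{GlMa}. By Lemma~\ref{lem:labels}, it satisfies
\begin{equation*}
   \mu^b(a)\geq e^\eps\sum_{i\in I}v_i\,\P^{\mu^b}(s_0=i)\geq e^\eps(1-\eps_R)\sum_{i\in I}v_ib_i>\mu^b(a),
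\end{equation*}
a contradiction.

By \eqref{eq:mixing} and bounded convergence, $\E^i\log\pi_0>\log v_i-\eps$ for large $n$. Jensen's inequality in \eqref{eq:factor} gives \eqref{it:lower}. For fixed $n$, the function $\log\pi_0$ is local. The strict inequality for $i=1$ therefore persists under $\mu^1_\Omega$, as soon as $\Omega$ contains a large enough box $B_{n'}$. Jensen's inequality then gives \eqref{it:finite}.
\end{proof}

\section{Preliminary results to the proof of Theorem~\ref{thm:dense}}
\label{sec:order}

\subsection{The jump of the magnetization}
The number $(q-2)/(q-1)$ is the jump of the magnetization in the mean-field Potts model. The following bound agrees with Baxter's exact calculation of $\theta$ \cite{Ba}. We derive it from Proposition~\ref{prop:GP}.

\begin{lem}
\label{lem:theta}
We have $\theta<(q-2)/(q-1)$. Equivalently, $\theta_+\theta_->1$.
\end{lem}

\begin{proof}
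The two statements are equivalent because $\theta>0$ and $\theta_+\theta_--1=\theta\bigl(q-2-(q-1)\theta\bigr)$.

Let $K$ and $K^*$ be the numbers of loops surrounding $0$ and $0^*$ under $\phi^1$. The number $K$ is even, and it vanishes exactly when $0\lra\infty$. Put $c(t)=\cosh(t\lambda)/\cosh\lambda$. Averaging over the signs gives, for real $t$,
\begin{equation*}
   \E\,e^{\lambda t\psi(0)}=\E\,c(t+1)^K\qquad\text{and}\qquad \E\,e^{\lambda t\psi(0^*)}=\E\,c(t+1)^{K^*},
\end{equation*}
as identities in $(0,\infty]$. Since $c$ is even, Proposition~\ref{prop:GP} yields
\begin{equation*}
   \E\,c(t+1)^{K^*}=e^{\lambda t}\,\E\,c(t-1)^K .
\end{equation*}
The left-hand side is unchanged when $t$ is replaced by $-2-t$. Hence
\begin{equation*}
   \E\,c(t+3)^K=e^{2\lambda(t+1)}\,\E\,c(t-1)^K .
\end{equation*}
Take $t=0$ and $t=2$. With $J=K/2$, $y=e^{2\lambda}$, $\alpha=c(3)^2$ and $\gamma=c(5)^2$, we obtain
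\begin{equation*}
   \E\,\alpha^J=y\qquad\text{and}\qquad\E\,\gamma^J=y^3 .
\end{equation*}

Let $z=q-2=y+1/y$. Then $z\geq3$, $z-1<y<z$, $\alpha=(z-1)^2$ and $\gamma=(z^2-z-1)^2$. Using $y^2+y+1=y(z+1)$ and $\gamma-1=z(z-1)(z-2)(z+1)$, we find
\begin{equation*}
   m_\alpha:=\E\sum_{j=0}^{J-1}\alpha^j=\frac{y-1}{z(z-2)}>\frac1z,
   \qquad
   m_\gamma:=\E\sum_{j=0}^{J-1}\gamma^j=\frac{y\,m_\alpha}{z-1}<\frac{z\,m_\alpha}{z-1}.
\end{equation*}
In both sums the term $j=0$ contributes $1-\theta$. For $j\geq1$ we have $\alpha^j\leq(\alpha/\gamma)\gamma^j$. Thus $m_\alpha-(1-\theta)\leq\frac\alpha\gamma\bigl(m_\gamma-(1-\theta)\bigr)$, which gives
\begin{equation*}
   1-\theta\geq\frac{\gamma m_\alpha-\alpha m_\gamma}{\gamma-\alpha}>m_\alpha\Bigl(1-\frac{z-1}{\gamma-\alpha}\Bigr).
\end{equation*}
Finally, $\gamma-\alpha=(z^2-2z)(z^2-2)\geq z^2-1$. So the last bracket is at least $z/(z+1)$, and $1-\theta>1/(z+1)=1/(q-1)$.
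\end{proof}

\subsection{Patterns which favor order}

\begin{prop}
\label{prop:order}
For each $k\in\{2,\ldots,q\}$, there is a pattern $a$, with colors in $\{1,\ldots,k\}$, such that $\prod_{i=1}^k\mu^i(a)>\mu^0(a)^k$. In particular, some pattern satisfies \eqref{eq:order}.
\end{prop}

\begin{proof}
For $k=2$, the pattern $\{\sigma_0=1\}$ works, by \eqref{eq:one-point} and Lemma~\ref{lem:theta}. Suppose that $a^0$ works for some $k$ with $2\leq k<q$. We construct a pattern for $k+1$ in four steps.

\medskip

\textit{Step 1: the strip.} Define $w>0$ and $u>0$ by
\begin{equation*}
   w=\prod_{i=1}^k\mu^i(a^0)\qquad\text{and}\qquad we^{-u}=\mu^0(a^0)^k .
\end{equation*}
Let $j>k$. Under $\P^j$, the pattern $a^0$ can only occur if its support avoids the infinite cluster. Hence $\mu^j(a^0)\leq\mu^i(a^0)$ for every color $i$, and so $\mu^j(a^0)^k\leq w$.

Put $\eps=u/100$. Take the $k$ images of $a^0$ under the cyclic permutations of $\{1,\ldots,k\}$, and place them far apart. By \eqref{eq:mixing}, we get a pattern $a$ whose probabilities $v_i=\mu^i(a)$ satisfy
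\begin{equation}
\label{eq:v}
   v_0\leq we^{-u+\eps},\qquad v_i\leq we^\eps\quad(1\leq i\leq q),\qquad v_i\geq we^{-\eps}\quad(1\leq i\leq k).
\end{equation}
Choose $R$ and then $n$ as in Lemma~\ref{lem:array}, with $R\geq90u/\kappa$ and $\eps_R\leq\eps$. Take $n$ so large that some integer $M$ satisfies
\begin{equation}
\label{eq:M}
   0.79\,\kappa\ell\leq uM\leq0.8\,\kappa\ell .
\end{equation}
Let $X=\ell\bigl(\{1,\ldots,N\}\times\{1,\ldots,M\}\bigr)$ and $m=\vert X\vert=NM$. We keep everything fixed except $N$, which will tend to infinity.

\medskip

\textit{Step 2: the disordered phase.} Let $D$ be the number of $x\in X$ with $s_x\neq0$. By \eqref{eq:factor}, Lemma~\ref{lem:array}\,\eqref{it:upper}, the conditional independence of the labels and \eqref{eq:v},
\begin{equation*}
   \mu^0(a_X)\leq e^{\eps m}\,\E^0\prod_{x\in X}v_{s_x}\leq\bigl(we^{-u+2\eps}\bigr)^m\,\E^0e^{uD}.
\end{equation*}
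Each point counted by $D$ is surrounded by a large cluster. A cluster of diameter $r$ surrounds at most $(r/\ell+1)\min\{r/\ell+1,M\}$ points of $X$.

We claim that for $r\geq R$ this number is at most $0.9\kappa r/u$. If $r<8\ell$, it is at most $81\leq0.9\kappa R/u$. If $r\geq8\ell$, it is at most $9rM/(8\ell)$, and \eqref{eq:M} applies. Lemma~\ref{lem:clusters} now gives $\E^0e^{uD}\leq e^{\eps m}$, whence
\begin{equation}
\label{eq:cost0}
   \mu^0(a_X)\leq\bigl(we^{-u+3\eps}\bigr)^m .
\end{equation}

\medskip

\textit{Step 3: the phase $k+1$.} We let a droplet of color $1$ cover the strip. Let $Q_r$ be the set of points within distance $r$ of the convex hull of $X$, and let $t=\lceil\sqrt N\rceil$. Consider the events
\begin{align*}
   O&=\{\text{an open circuit in $Q_{2t}\setminus Q_t$ surrounds $Q_t$}\},\\
   O^*&=\{\text{a dual-open circuit surrounds $Q_{3t}$}\}.
\end{align*}
If $O$ fails, a dual path crosses $Q_{2t}\setminus Q_t$. By duality and \eqref{eq:two-point}, $\phi^1(O)\to1$ as $N\to\infty$.

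By \eqref{eq:kappa}, there are $n_1\leq n_2$ such that the free measure on $B_{n_2}$ connects $0$ to $n_1e_1$ with probability at least $e^{-1.1\kappa n_1}$. Take a rectangle in the dual lattice whose side lengths are multiples of $n_1$, and which stays within distance $n_1+1$ of the boundary of $Q_{4t}$. Its perimeter is $2\ell N+o(N)$. Mark points $y_1,y_2,\ldots$ along it, including the corners, at spacing $n_1$.

Suppose that each $y_j$ is joined to the next point by a dual-open path within $y_j+B_{n_2}$. For large $N$, these paths form a closed walk winding around $Q_{3t}$, so $O^*$ occurs. Given the edges of $Q_{2t}$, the dual configuration on the union of the boxes $y_j+B_{n_2}$ dominates the free measure on that union. The FKG inequality and monotonicity in the domain yield
\begin{equation*}
   \phi^1(O\cap O^*)\geq e^{-2.2\kappa\ell N-o(N)} .
\end{equation*}

On $O\cap O^*$, the open circuit lies in a finite cluster. Under $\P^{k+1}$, this cluster gets color $1$ with probability $1/q$. Thus, with $\mu^{k+1}$-probability at least $e^{-2.2\kappa\ell N-o(N)}$, a circuit of sites of color $1$ in $Q_{2t}\setminus Q_t$ surrounds $Q_t$.

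Condition on the outermost such circuit. The spins in its interior $\Omega\supset Q_t\cap\Z^2$ then have law $\mu^1_\Omega$. For $t\geq n'$, Lemma~\ref{lem:array}\,\eqref{it:finite} and \eqref{eq:v} give
\begin{equation}
\label{eq:cost1}
   \mu^{k+1}(a_X)\geq e^{-2.2\kappa\ell N-o(N)}\bigl(we^{-2\eps}\bigr)^m .
\end{equation}

\medskip

\textit{Step 4: conclusion.} For $1\leq i\leq k$, Lemma~\ref{lem:array}\,\eqref{it:lower} and \eqref{eq:v} give $\mu^i(a_X)\geq(we^{-2\eps})^m$. Together with \eqref{eq:cost0} and \eqref{eq:cost1}, this shows that
\begin{equation*}
   \sum_{i=1}^{k+1}\log\frac{\mu^i(a_X)}{\mu^0(a_X)}\geq(k+1)(u-5\eps)MN-2.2\,\kappa\ell N-o(N).
\end{equation*}
By \eqref{eq:M}, the first term is at least $3\times0.95\times0.79\,\kappa\ell N>2.25\,\kappa\ell N$. The right-hand side is therefore positive for large $N$, and $a_X$ is the required pattern.
\end{proof}

\section{Proof of Theorem~\ref{thm:dense}}
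\label{sec:dense}

Write $V=V'\oplus V''$, where $V'$ is the standard $(q-1)$-dimensional irreducible representation of the symmetric group, and $V''$ consists of the invariant vectors. The component of $h$ in $V'$ vanishes if and only if $h_1=\cdots=h_q$. Under Assumption~\ref{as1}, $V''=\{0\}$. Under Assumption~\ref{as2}, $V''$ is a line, and the component of $h$ along it is proportional to
\begin{equation*}
   T(h)=h_1+\cdots+h_q-qh_0 .
\end{equation*}

\textit{Step 1: $H$ is a group.} By Theorem~\ref{thm:action}, the sum $\bar h$ of the $q!$ permuted copies of any $h\in H$ lies in $H\cap V''$.

Under Assumption~\ref{as2}, the form $T$ takes a positive value on $H$ by Proposition~\ref{prop:order}. It takes a negative value on the vector of a single spin, because $\theta_+\theta_-^{q-1}<1$ by the inequality of arithmetic and geometric means. So $H\cap V''$ is a closed subsemigroup of a line, with elements of both signs. Such a semigroup is a group. Indeed, if $h$ and $h'$ have opposite signs, there are positive integers $j,j'$ with $jh+j'h'$ arbitrarily small, and then $(j-1)h+j'h'$ is close to $-h$.

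Under either assumption, it follows that $-\bar h\in H$. Adding the other $q!-1$ permuted copies of $h$, we get $-h\in H$.

Being a closed subgroup of $V$, the set $H$ has an identity component $H_0$ which is a linear subspace and is open in $H$. This subspace is invariant under permutations. So it contains $V'$ (resp.\ $V''$) as soon as one of its elements has a non-zero component in $V'$ (resp.\ $V''$).

\medskip

\textit{Step 2: small elements.} For $x\neq0$, consider the elements of $H$ given by
\begin{align*}
   \delta&=h(\sigma_0=1,\sigma_x=1)-2h(\sigma_0=1),\\
   \delta'&=h(\sigma_0=1,\sigma_x=2)-h(\sigma_0=1)-h(\sigma_0=2).
\end{align*}
They tend to $0$ as $x\to\infty$, so they lie in $H_0$ for large $x$. Put
\begin{equation*}
   f=\phi^1(0\lra x,\ 0\not\lra\infty),\qquad g=\phi^1(0\lra\infty,\ x\lra\infty)-\theta^2,\qquad \tau=\phi^0(0\lra x).
\end{equation*}
We have $f>0$ and $g\geq0$, and both tend to $0$ as $x\to\infty$. For colors $i,c,c'$, write $\chi_{ic}=q\1_{\{i=c\}}-1$. The coloring rule gives
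\begin{equation*}
   q^2\mu^i(\sigma_0=c,\sigma_x=c')=(1+\chi_{ic}\theta)(1+\chi_{ic'}\theta)+\chi_{ic}\chi_{ic'}\,g+\chi_{cc'}f .
\end{equation*}
Consequently,
\begin{align*}
   e^{\delta_1}&=1+\frac{(q-1)^2g+(q-1)f}{\theta_+^2},& e^{\delta_i}&=1+\frac{g+(q-1)f}{\theta_-^2}\quad(i\geq2),\\
   e^{\delta'_1}=e^{\delta'_2}&=1-\frac{(q-1)g+f}{\theta_+\theta_-},& e^{\delta'_i}&=1+\frac{g-f}{\theta_-^2}\quad(i\geq3).
\end{align*}
Under Assumption~\ref{as2}, we also have $e^{\delta_0}=1+(q-1)\tau$ and $e^{\delta'_0}=1-\tau$.

\medskip

\textit{Step 3: $H_0$ contains $V'$.} If $q=2$, then $\delta_1<\delta_2$ because $\theta_+>\theta_-$. Let $q\geq3$, and suppose that $\delta'_1=\delta'_3$. This equation reduces to $g=\theta f$. In that case
\begin{equation*}
   e^{\delta_1}-1=\frac{(q-1)f}{\theta_+}<\frac{(q-1+\theta)f}{\theta_-^2}=e^{\delta_2}-1 .
\end{equation*}
So for every $x$, one of $\delta$ and $\delta'$ has a non-zero component in $V'$. This proves the theorem under Assumption~\ref{as1}.

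\medskip

\textit{Step 4: $H_0$ contains $V''$.} Under Assumption~\ref{as2}, suppose that $T(\delta)=T(\delta')=0$ for all large $x$. The relation $T(\delta')=0$ forces $\tau=O(f+g)$. Expanding the logarithms, we see that the terms linear in $\tau$ cancel in the combination
\begin{equation*}
   \frac{T(\delta)}{q-1}+T(\delta')=\bigl((q-1)g+f\bigr)\Bigl(\frac1{\theta_+}-\frac1{\theta_-}\Bigr)^2+O\bigl((f+g)^2\bigr).
\end{equation*}
The right-hand side is positive for large $x$, a contradiction. Hence $H_0=V$. \qed

\section{Proof of Theorem~\ref{thm:seed}}
\label{sec:seed}

\subsection{The case of Assumption~\ref{as1}}
Identify the colors with $\Z/q\Z$. Let $\Sigma$ be the screw map $(\Sigma\sigma)_x=\sigma_{x-e_1}+1$, where $e_1$ is the first basis vector. It commutes with translations, sends $\mu^i$ to $\mu^{i+1}$, and fixes the configuration $\omega_x=x_1\bmod q$.

Impose the boundary condition $\omega$ outside $[-N,N']\times[-L,L]^{d-1}$. For fixed $L$, this is a one-dimensional system with positive, $q$-periodic transfer matrices. By the Perron--Frobenius theorem, it has a limit $\nu_L$ as $N,N'\to\infty$ in any manner. This limit is therefore invariant under $\Sigma$, and in particular under translation by $qe_1$.

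Let $\Pi_L$ be the law of the translate of $\nu_L$ by a uniform lattice point of $\{1,\ldots,q\}\times[-L,L]^{d-1}$. Let $\Pi$ be a limit point of $\Pi_L$ as $L\to\infty$. For each $n$, the closed set $\W_n$ satisfies $\Pi_L(\W_n)\to1$. So $\Pi$ is carried by the $\Sigma$-invariant elements of $\W$. Its barycenter is a translation-invariant Gibbs state, hence a mixture of $\mu^1,\ldots,\mu^q$.

Let $A_i$ be the set of $\sigma$ such that $\mu_{B_n}^\sigma\to\mu^i$. By \eqref{eq:mixing}, the barycenter gives full mass to $A_1\cup\cdots\cup A_q$. The same is then true of $\Pi$-almost every $\nu$. Since such a $\nu$ is a Gibbs state,
\begin{equation*}
   \nu=\lim_{n\to\infty}\int\mu_{B_n}^\sigma\,d\nu(\sigma)=\sum_{i=1}^q\nu(A_i)\,\mu^i .
\end{equation*}
Invariance under $\Sigma$ forces all the weights to be equal. Thus $\frac1q\sum_{i=1}^q\mu^i\in\W$. \qed

\subsection{The case of Assumption~\ref{as2}}
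For $S\subset I$, let $\Delta_S$ be the set of mixtures of the $\mu^i$, $i\in S$. We know that $\Delta_{\{1\}}\subset\W$. By induction, it suffices to prove the following statement.

\begin{prop}
Let $S\subset I$ be non-empty and let $j\in I\setminus S$. If $\Delta_S\subset\W$, then $\Delta_{S\cup\{j\}}\subset\W$.
\end{prop}

\begin{proof}
\textit{Step 1: a field favoring the phase $j$.} Fix an integer $M\geq16\beta$. Choose $\rho>0$ so small that
\begin{equation}
\label{eq:rho}
   12q\rho\leq\min\Bigl\{\frac12,\ \frac{0.15\,\kappa\sqrt\rho}{M}\Bigr\},
\end{equation}
and put $\eps=\rho/5$. By Theorem~\ref{thm:dense}, there are a pattern $a$ and $w>0$ such that $v_i=\mu^i(a)$ satisfies
\begin{equation*}
   \bigl\vert\log(v_i/w)-\1_{\{i=j\}}\bigr\vert\leq\eps,\qquad i\in I .
\end{equation*}
Put $\zeta=\min\{c_a^2/4,\ c_aq\rho/2\}$. Fix $R$ large enough for Lemma~\ref{lem:array}, and such that
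\begin{equation}
\label{eq:R}
   R\geq\frac6{M\sqrt\rho}\qquad\text{and}\qquad\eps_R\leq\min\Bigl\{\eps,\frac\zeta{2q}\Bigr\}.
\end{equation}

From now on $n\to\infty$. We use the notation of Section~\ref{sec:arrays}, with $X=\ell\{1,\ldots,M\ell\}^2$ and $m=\vert X\vert=M^2\ell^2$. Order $X$ arbitrarily and let $X_t$ consist of its first $t$ points. For $i\in S$ and $0\leq t\leq m$, define
\begin{equation*}
   F_t=\prod_{x\in X_t}\frac{\pi_x}w,\qquad Z^i_t=\E^iF_t=\frac{\mu^i(a_{X_t})}{w^t},\qquad d\P^i_t=\frac{F_t}{Z^i_t}\,d\P^i .
\end{equation*}
We claim that
\begin{equation}
\label{eq:Z}
   Z^i_t\geq e^{-2\eps m}\qquad\text{and}\qquad Z^i_m\geq e^{(1/2-2\eps)m}.
\end{equation}
The first bound is Lemma~\ref{lem:array}\,\eqref{it:lower}. For the second, $a_X$ is supported in a square with at most $4M\ell^2=4m/M$ outgoing edges. Changing the boundary condition on this square changes probabilities by a factor at most $e^{8\beta m/M}\leq e^{m/2}$. Thus $\mu^i(a_X)\geq e^{-m/2}\mu^j(a_X)$, and we apply Lemma~\ref{lem:array}\,\eqref{it:lower} to $\mu^j$.

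Let $N_i$ be the number of $x\in X$ with $s_x=i$, and introduce the events
\begin{equation*}
   G_i=\{N_i>(1-\rho)m\}\quad(i\in S),\qquad U=\{N_j>4q\rho m\}.
\end{equation*}
Put $Y=\sum_{x\in X}p_x(j)$. Lemma~\ref{lem:array}\,\eqref{it:upper} gives $\pi_x/w\leq e^{2\eps}\bigl(1+(e-1)p_x(j)\bigr)$, so that $F_t\leq e^{2\eps m+2Y}$.

The density $F_t$ is $\F$-measurable. So under $\P^i_t$ and given $\F$, the variable $N_j$ is still a sum of independent Bernoulli variables, with total mean $Y$. By Chebyshev's inequality, $\P^i_t(Y>N_j+q\rho m)=o(1)$, uniformly in $t$. Outside this event and $U$, we have $Y\leq5q\rho m$. Hence, for every event $E$,
\begin{equation}
\label{eq:tilt}
   \P^i_t(E\setminus U)\leq e^{(10q\rho+2\eps)m}\,\frac{\P^i(E)}{Z^i_t}+o(1).
\end{equation}

\medskip

\textit{Step 2: droplets of intermediate size are unlikely.} Let $i\in S$. By Lemma~\ref{lem:labels}, each $x\in X$ with $s_x\neq i$ is within distance $2r(C)$ of a large cluster $C$, primal or dual according to $i$. The number $k_C$ of points of $X$ within that distance of $C$ is at most $(5r(C)/\ell+1)^2$. We claim that
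\begin{equation*}
   \min\{k_C,\rho m\}\leq6M\sqrt\rho\;r(C).
\end{equation*}
If $r(C)<\ell$, this follows from $k_C\leq36$ and \eqref{eq:R}. Otherwise $k_C\leq(6r(C)/\ell)^2$, and we bound the minimum by the geometric mean.

Outside $G_i$ we have $\sum_C\min\{k_C,\rho m\}\geq\rho m$, and therefore $\sum_Cr(C)\geq\sqrt\rho\,m/(6M)$. Lemma~\ref{lem:clusters}, Markov's inequality and \eqref{eq:rho} give
\begin{equation}
\label{eq:peierls}
   \P^i(G_i^c)\leq e^{(\eps-12q\rho)m}.
\end{equation}
Now apply \eqref{eq:tilt} and \eqref{eq:Z} twice: first with $E=G_i^c$, and then with $t=m$ and $E=G_i$, which is disjoint from $U$. The resulting exponents are $(5\eps-2q\rho)m$ and $(10q\rho+4\eps-\frac12)m$, and both are negative. Thus
\begin{equation}
\label{eq:gap}
   \max_{0\leq t\leq m}\P^i_t(G_i^c\setminus U)=o(1)\qquad\text{and}\qquad\P^i_m(G_i)=o(1).
\end{equation}

\medskip

\textit{Step 3: stopping at the threshold.} By \eqref{eq:peierls}, $\P^i_0(G_i)\to1$. In view of \eqref{eq:gap}, for large $n$ there is a first $t\geq1$ such that $\P^{i_*}_t(G_{i_*})<1/2$ for some $i_*\in S$.

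Since $c_a\leq\pi_x\leq1$, inserting or deleting one factor $\pi_x$ changes all normalized probabilities by a factor between $c_a$ and $1/c_a$. The minimality of $t$ and \eqref{eq:gap} therefore give
\begin{equation*}
   \P^i_t(G_i)\geq\frac{c_a}2\quad(i\in S)\qquad\text{and}\qquad\P^{i_*}_t(U)\geq\frac14 .
\end{equation*}

Call $x\in X$ good if $\P^i_t(s_x=i\mid G_i)\geq1/2$ for all $i\in S$. By the definition of $G_i$, and because $\vert S\vert\leq q$, at most $2q\rho m$ points are not good. On the other hand, $\sum_{x\in X}\P^{i_*}_t(s_x=j\mid U)\geq4q\rho m$. So some good point $x$ satisfies $\P^{i_*}_t(s_x=j\mid U)\geq2q\rho$. For this point,
\begin{equation}
\label{eq:point}
   \P^i_t(s_x=i)\geq\frac{c_a}4\quad(i\in S)\qquad\text{and}\qquad\P^{i_*}_t(s_x=j)\geq\frac{q\rho}2 .
\end{equation}

\medskip

\textit{Step 4: passing to the limit.} Let $X'=X_t\setminus\{x\}$, and delete the factor $\pi_x$ from $F_t$ if it is present. By conditional independence, the resulting law of $s_x$ is its law under $\P^i(\,\cdot\mid a_{X'})$. Let $a'=a_{X'}-x$, a pattern whose support does not meet $B_n$, and put
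\begin{equation*}
   \nu_n=\frac1{\vert S\vert}\sum_{i\in S}\mu^i(\,\cdot\mid a').
\end{equation*}
By \eqref{eq:point} and the definition of $\zeta$,
\begin{equation}
\label{eq:final}
   \P^{\nu_n}(s_0=i)\geq\frac\zeta q\qquad\text{for all }i\in S\cup\{j\}.
\end{equation}
The measure $\nu_n$ is obtained by conditioning on $a'$ the element of $\Delta_S$ with weights proportional to $1/\mu^i(a')$. Since $\Delta_S\subset\W$, Lemma~\ref{lem:pin} gives $\nu_n\in\W_n$.

Any limit point of $(\nu_n)$ belongs to $\W$, so it is a mixture $\mu^b$. It still satisfies \eqref{eq:final}, because $R$ and $\zeta$ do not depend on $n$. By Lemma~\ref{lem:labels}, $\P^{\mu^b}(s_0=i)\leq b_i+\eps_R$. With \eqref{eq:R}, this gives $b_i>0$ for all $i\in S\cup\{j\}$.

By Theorems~\ref{thm:action} and \ref{thm:dense}, $\W$ contains every mixture with the same support as $b$. As $\W$ is closed, it contains $\Delta_{S\cup\{j\}}$.
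\end{proof}

\section{Glossary}

\begin{equation*}
\left\{\begin{array}{ll}
   \G,\ \W & \text{Gibbs states, and limits with deterministic boundary conditions},\\
   \mu^i,\ \mu^b & \text{pure phases ($i=0$ is the disordered one), and their mixtures},\\
   h(a),\ H & \text{likelihood vector of a pattern, and closure of these vectors},\\
   \theta,\ \theta_\pm & \text{magnetization and one-point weights, see \eqref{eq:one-point}},\\
   \kappa & \text{inverse correlation length of the free measure, see \eqref{eq:kappa}},\\
   s_x,\ \pi_x,\ p_x(i) & \text{labels and conditional probabilities, see Section~\ref{sec:estimates}}.
\end{array}\right.
\end{equation*}

\end{document}
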